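# Select sets by one martingale: a short proof of the limit theorems for percentile rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger, Pollak and Samuel-Cahn determined the asymptotic size and average rank of the set retained by the $p$-percentile selection rule. We give a short, self-contained proof of their results. One family of product martingales gives the almost sure limit of the size and all its moments. Multiplying the same products by an inversion count gives the average rank. One of their assertions, about an expectation at $p=1/2$, is false: we prove that the limit is $3/8$, not $1/8$.

## 1. Statement and background

Let $X_1,X_2,\dots$ be observations without ties such that, for each $n$, all orderings of the first $n$ are equally likely. Smaller is better, and the best item has rank 1. Fix $0<p\le1$ and put $r(m)=\lceil pm\rceil$.

The *$p$-percentile rule* retains $X_1$. If $L_n$ of the first $n$ items have been retained, it retains $X_{n+1}$ exactly when the rank of $X_{n+1}$ among $X_1,\dots,X_{n+1}$ is at most $r(L_n)$.

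Let $Q_n$ be the sum of the ranks, among $X_1,\dots,X_n$, of the retained items. Put
$$A_n=Q_n/L_n,\qquad V_n=Q_n/L_n^2,$$
so that $A_n$ is the average rank. The main results of [KPS], Theorems 4.1–4.3 and 5.1–5.4 there, are contained in the following two theorems, apart from the correction in Theorem 2(b).

**Theorem 1 (size).** $L_n/n^p$ converges almost surely to a nondegenerate random variable $\Lambda$ with $0<\Lambda<\infty$. For every real $s>-1/p$, we have $(L_n/n^p)^s\to\Lambda^s$ in $L^1$, and
$$E\Lambda^s=\frac1{\Gamma(2+ps)}\prod_{k=1}^\infty\frac{(1+1/k)^s}{1+ps/r(k)}\in(0,\infty).$$
In particular, $EL_n/n^p\to c_p:=E\Lambda$, and the second moment and variance of $L_n/n^p$ converge. Also, $L_n/(n+1)^p$ is a submartingale.

**Theorem 2 (rank).**

**(a)** If $p<1/2$, then $A_n/n^{1-p}$ converges a.s. to a finite nondegenerate random variable, and $EA_n/n^{1-p}$ converges to a constant in $(0,\infty)$.

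**(b)** If $p=1/2$, then
$$\frac{V_n}{\log n}\to\frac18\ \text{ a.s.},\qquad \frac{EA_n}{\sqrt n\log n}\to\frac{c_{1/2}}8,\qquad \frac{EV_n}{\log n}\to\frac38 .$$

**(c)** If $p>1/2$ and $q_p=p^2/(2(2p-1))$, then
$$V_n\to q_p\ \text{ a.s.},\qquad \frac{EA_n}{n^p}\to q_pc_p,\qquad EV_n\to q_p .$$

### Previous proofs

The proof of the size theorem in [KPS] works with $L_n$ and $L_n^2$, and must control the rounding error $\lceil pL_n\rceil-pL_n$. It uses an inductive inequality for the distribution of $L_n$, followed by two eventual-monotonicity arguments. The rank theorems there use a lower-tail estimate for $L_n$, a preliminary bound on $EA_n$, a recursion for $V_n^2$, and the Robbins–Siegmund theorem. Theorem 5.4, on the case $p=1/2$, is only sketched.

Gaither and Ward [GW] found a formula for $c_p$ by analytic methods. Helmi and Panholzer [HP] obtained exact and limiting distributions for the closely related rule of hiring above the median.

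The best and simplest later treatment of the size that I know is Janson's [J]. His Theorem 1.2 (arXiv numbering) gives the a.s. limit and an equivalent moment formula for $s\ge0$, for all admissible thresholds $r(m)=pm+O(1)$. He represents the acceptance thresholds as sums of independent exponential variables and embeds the waiting times in a Poisson process. A weighted strong law and an inversion then give the a.s. limit, and moments require a further argument. His method also gives results not considered here, on nonlinear thresholds and on the distribution of accepted values. For the rank statements of Theorem 2, the only earlier treatment I know is [KPS].

### What is new

The main contribution is the proof. We replace the power $m^s$ by a product that absorbs the rounding exactly. Theorem 1 then follows directly from martingale convergence, with no embedding, inversion or tail estimate. All the expectations in Theorem 2 come from one exactly solvable first-order recursion. The only probabilistic tools are standard facts on martingale convergence and uniform integrability, and Kronecker's lemma.

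The constant $3/8$ also appears to be new. Theorem 5.4 of [KPS] asserts that $EV_n/\log n\to1/8$, which Theorem 2(b) disproves. Every other assertion of the seven theorems listed above is proved as stated.

Product martingales are a familiar device for birth processes, urns and preferential attachment; see, for example, [M]. The fact that the best $r(L_n)$ items are always retained, and the one-step drift of $Q_n$, are due to [KPS]. We reprove what we need.

**Notation.** Constants $C$ and implied constants may depend on $p$ and on fixed exponents. For $b>-2$ put
$$\pi_b(n)=\prod_{k=2}^n\Bigl(1+\frac bk\Bigr)=\frac{\Gamma(n+1+b)}{\Gamma(2+b)\,n!}\sim\frac{n^b}{\Gamma(2+b)}. \tag{1}$$

## 2. Proof of Theorem 1

Let $\mathcal F_n$ be generated by the relative order of $X_1,\dots,X_n$. Given $\mathcal F_n$, the rank of $X_{n+1}$ is uniform on $\{1,\dots,n+1\}$. Hence, for any function $f$,
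$$E[f(L_{n+1})\mid\mathcal F_n]=f(L_n)+\frac{Gf(L_n)}{n+1},\qquad Gf(m):=r(m)\bigl(f(m+1)-f(m)\bigr). \tag{2}$$

For $s>-1/p$ define
$$g_s(m)=\prod_{k=1}^{m-1}\Bigl(1+\frac{ps}{r(k)}\Bigr).$$
Then $Gg_s=ps\,g_s$. By (2),
$$M_n^{(s)}=\frac{g_s(L_n)}{\pi_{ps}(n)}\quad\text{is a positive martingale with mean }1.$$

The $k$th factor of $g_s$ is positive and equals $(1+1/k)^s(1+O(k^{-2}))$. Therefore
$$g_s(m)=\gamma_sm^s\bigl(1+O(1/m)\bigr),\qquad \gamma_s:=\prod_{k=1}^\infty\frac{1+ps/r(k)}{(1+1/k)^s}\in(0,\infty). \tag{3}$$
By (1) and (3), the ratio of $M_n^{(s)}$ to $(L_n/n^p)^s$ lies between two positive constants.

*Almost sure convergence.* Each $M_n^{(s)}$ converges a.s. to a finite limit. Taking $s=-1/2$ shows that $\liminf L_n/n^p>0$, and so $L_n\to\infty$. Taking $s=1$ and using (1) and (3) then shows that $L_n/n^p\to\Lambda\in(0,\infty)$.

*Moments.* Given $s>-1/p$, choose $q>1$ with $qs>-1/p$. Then $E(L_n/n^p)^{qs}\le C\,EM_n^{(qs)}=C$. So $(L_n/n^p)^s$ and $M_n^{(s)}$ are uniformly integrable. They converge in $L^1$ to $\Lambda^s$ and $\gamma_s\Gamma(2+ps)\Lambda^s$ respectively. The latter limit has mean 1, which is the moment formula.

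*Nondegeneracy.* The $L^1$ convergence for $s=1$ gives
$$E[\Lambda\mid\mathcal F_n]=c_pM_n^{(1)}. \tag{4}$$
This is not constant for $n=2$, since $L_2$ is uniform on $\{1,2\}$.

*Submartingale property.* By (2) and Bernoulli's inequality,
$$E[L_{n+1}\mid\mathcal F_n]\ge L_n\Bigl(1+\frac p{n+1}\Bigr)\ge L_n\Bigl(\frac{n+2}{n+1}\Bigr)^p.\qquad\blacksquare$$

The convergence and moment arguments used only $L_1=1$, (2), $r\ge1$ and $r(m)=pm+O(1)$. They therefore also prove Janson's a.s. limit and moment formula for that whole class of thresholds.

## 3. Proof of Theorem 2

### 3.1. Counting inversions

Let $D_n$ count the pairs, among the first $n$ items, consisting of a retained item and a better rejected item. If the retained items have ranks $\rho_1<\dots<\rho_{L_n}$, then $D_n=\sum_i(\rho_i-i)$. Thus
$$A_n=\frac{D_n}{L_n}+\frac{L_n+1}2,\qquad V_n=\frac{D_n}{L_n^2}+\frac12+\frac1{2L_n}. \tag{5}$$
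The advantage of $D_n$ over $Q_n$ is that it never changes at the same step as $L_n$. Put
$$h(m)=\binom{m-r(m)+1}2=\kappa m^2+O(m),\qquad \kappa=\frac{(1-p)^2}2.$$

**Lemma 3.** The best $r(L_n)$ of the first $n$ items are retained. Moreover, $0\le D_{n+1}-D_n\le L_n$, and for every function $f$,
$$E[D_{n+1}f(L_{n+1})\mid\mathcal F_n]=D_nf(L_n)+\frac{D_n\,(f+Gf)(L_n)+(hf)(L_n)}{n+1}. \tag{6}$$

*Proof.* Write $r=r(L_n)$. The first claim holds for $n=1$. A rejection leaves the best $r$ items unchanged. After a retention, the new item and the previous best $r$ are the best $r+1$, and $r(L_n+1)\le r+1$. This proves the first claim by induction.

Consequently, a newly retained item is better than every rejected item, so a retention leaves $D_n$ unchanged. If the new item has rank $j>r$, it is rejected, and $D_n$ increases by $\#\{i:\rho_i\ge j\}\le L_n$. The sum of these increases over $r<j\le n+1$ is
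$$\sum_{i>r}(\rho_i-r)=\sum_{i>r}(\rho_i-i)+\sum_{i>r}(i-r)=D_n+h(L_n).$$

Now sum the change in $D_nf(L_n)$ over the $n+1$ equally likely ranks. Retentions contribute $D_nGf(L_n)$, and rejections contribute $f(L_n)(D_n+h(L_n))$. This is (6). $\blacksquare$

If $p=1$, the lemma gives $D_n=0$, and Theorem 2 follows from (5) and Theorem 1. **From now on, $p<1$.**

Taking expectations in (6) will give recursions of the form
$$u_1=0,\qquad u_{n+1}=\Bigl(1+\frac b{n+1}\Bigr)u_n+\frac{w_n}{n+1},\qquad b>-2. \tag{7}$$
Dividing by $\pi_b(n+1)$ and summing gives the solution
$$u_n=\pi_b(n)\sum_{k=1}^{n-1}\frac{w_k}{(k+1)\,\pi_b(k+1)}. \tag{8}$$

The three regimes of Theorem 2 are those of the sum
$$H_n:=\sum_{k=1}^nk^{2p-2}\sim\begin{cases}\zeta(2-2p),&p<1/2,\\ \log n,&p=1/2,\\ n^{2p-1}/(2p-1),&p>1/2.\end{cases}$$
To identify the constants, note that
$$\kappa=\frac18\quad(p=1/2),\qquad \frac\kappa{2p-1}+\frac12=q_p\quad(p>1/2). \tag{9}$$

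### 3.2. The mean of $A_n$

**Lemma 4.** For each $s>-1/p$ there is $\beta_s\in(0,\infty)$ such that
$$E[D_nL_n^s]\sim\beta_s\,n^{1+ps}H_n.$$
If $p\ge1/2$, then $\beta_s=\kappa E\Lambda^{s+2}$.

*Proof.* By (6), $u_n=E[D_ng_s(L_n)]$ satisfies (7) with $b=1+ps$ and $w_n=E[(hg_s)(L_n)]\ge0$. By (3) and the uniform integrability in Theorem 1,
$$w_n\sim\kappa\gamma_sE[\Lambda^{s+2}]\,n^{p(s+2)}.$$
So the $k$th summand in (8) is asymptotic to $\Gamma(2+b)\,\kappa\gamma_sE[\Lambda^{s+2}]\,k^{2p-2}$.

If $p<1/2$, the series converges to a positive sum. If $p\ge1/2$, it diverges, and we may sum the asymptotic equivalents. In either case,
$$E[D_ng_s(L_n)]\sim\gamma_s\beta_s\,n^{1+ps}H_n, \tag{10}$$
with $\beta_s$ as stated.

Choose $t$ with $\max(s-1,-1/p)<t<s$. By (3), $|m^s-g_s(m)/\gamma_s|\le Cg_t(m)$ for all $m\ge1$. By (10) for $t$, replacing $g_s(L_n)/\gamma_s$ by $L_n^s$ changes the expectation by $O(n^{1+pt}H_n)$, which is negligible. $\blacksquare$

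Since $p<1$, we may take $s=-1$. Then (5) gives
$$EA_n=(\beta_{-1}+o(1))\,n^{1-p}H_n+(c_p/2+o(1))\,n^p,$$
where $\beta_{-1}=\kappa c_p$ if $p\ge1/2$. With (9), this proves all three assertions about $EA_n$.

### 3.3. Almost sure convergence

Put $Y_n=D_n/(n+1)$ and $\xi_k=Y_{k+1}-E[Y_{k+1}\mid\mathcal F_k]$. Taking $f=1$ in (6) shows that $Y_n$ is a submartingale with Doob decomposition
$$Y_n=S_n+\sum_{k<n}\xi_k,\qquad S_n=\sum_{k<n}\frac{h(L_k)}{(k+1)(k+2)}.$$
Since $0\le D_{k+1}-D_k\le L_k$,
$$E\xi_k^2\le\frac{E[L_k(D_{k+1}-D_k)]}{(k+2)^2}=\frac{E[L_kD_k+L_kh(L_k)]}{(k+1)(k+2)^2}\le Ck^{p-2}H_k. \tag{11}$$
The last step uses Lemma 4 with $s=1$, the bound $EL_k^3=O(k^{3p})$, and $k^{2p-1}\le H_k$.

**Case $p\ge1/2$.** By (11), $\sum_kE\xi_k^2/H_k^2<\infty$, so the martingale series $\sum_k\xi_k/H_k$ converges a.s. Since $H_n\uparrow\infty$, Kronecker's lemma gives $\sum_{k<n}\xi_k=o(H_n)$ a.s. Theorem 1 gives $S_n\sim\kappa\Lambda^2H_n$ a.s. Hence
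$$D_n/L_n^2\sim\kappa\,n^{1-2p}H_n\quad\text{a.s.}$$
By (5) and (9), this proves the a.s. assertions in (b) and (c).

**Case $p<1/2$.** Now $H_n$ is bounded. Thus $\sum_kE\xi_k^2<\infty$, and the increasing sequence $S_n$ has bounded mean. So $Y_n$ converges a.s. and in $L^1$ to some $Z$. By (5),
$$A_n/n^{1-p}\to Z/\Lambda<\infty\quad\text{a.s.}$$

Suppose that $Z/\Lambda$ were a constant $c$. The submartingale property and (4) would give, a.s. for every $n$,
$$Y_n\le E[Z\mid\mathcal F_n]=c\,c_pM_n^{(1)}\le CL_n/n^p.$$
With positive probability, $X_1$ is the worst and $X_2$ the best of the first $n$ items. Since $r(2)=1$, on this event $L_n=2$ and $Y_n=(n-2)/(n+1)$. This contradicts the inequality for large $n$, and completes (a).

### 3.4. The mean of $V_n$

Let $1/2\le p<1$. We need the exponent $s=-2$, which Lemma 4 excludes because the factors of $g_s$ with $r(k)=1$ are no longer positive. We therefore omit those factors.

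Let $\ell$ be the least $m$ with $r(m)=2$. Thus $\ell=2$ if $p>1/2$, and $\ell=3$ if $p=1/2$. For $s>-2/p$ define
$$f_s(m)=\mathbf 1_{\{m\ge\ell\}}\prod_{k=\ell}^{m-1}\Bigl(1+\frac{ps}{r(k)}\Bigr).$$
As in (3), $f_s(m)=\delta_sm^s(1+O(1/m))$ with $\delta_s>0$. There is now a boundary term:
$$Gf_s=ps\,f_s+\mathbf 1_{\{\ell-1\}}.$$
By (6), $u_n(s):=E[D_nf_s(L_n)]$ satisfies (7) with
$$b=1+ps,\qquad w_n=e_n+E[(hf_s)(L_n)],\qquad e_n:=E[D_n;\,L_n=\ell-1].$$

*The boundary term.* By Lemma 3, $D_n=0$ when $L_n=1$. So $e_n=0$ if $p>1/2$. If $p=1/2$, then $r(2)=h(2)=1$, and (6) with $f=\mathbf 1_{\{2\}}$ gives
$$e_{n+1}-e_n=\frac{P(L_n=2)}{n+1}=P(L_{n+1}\ge3)-P(L_n\ge3).$$
In that case $e_n=P(L_n\ge3)$. Thus $e_\infty:=\lim e_n$ is $0$ for $p>1/2$ and $1$ for $p=1/2$.

*Solving the recursion.* Fix $t$ with $\max(-3,-2/p)<t<-2$, and write $\delta=\delta_{-2}$. By bounded convergence, $w_n\to e_\infty+\kappa\delta$ when $s=-2$, and $w_n\to e_\infty$ when $s=t$. By (1) and (8), whenever $w_n\to w$,
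$$u_n\to w/|b|\quad(-2<b<0),\qquad u_n/\log n\to w\quad(b=0). \tag{12}$$

Since $|m^{-2}-f_{-2}(m)/\delta|\le Cf_t(m)+\mathbf 1_{\{m<\ell\}}$, we have
$$\bigl|E[D_n/L_n^2]-u_n(-2)/\delta\bigr|\le Cu_n(t)+e_n.$$
Here $-1<1+pt<0$. So by (12), the right side is $o(1)$ if $p>1/2$ and $O(1)$ if $p=1/2$.

If $p>1/2$, then (12) with $b=1-2p$ gives $E[D_n/L_n^2]\to\kappa/(2p-1)$. Since $E[1/L_n]\to0$, (5) and (9) give $EV_n\to q_p$.

If $p=1/2$, then $b=0$ for $s=-2$, and
$$f_{-2}(2j+1)=\prod_{i=2}^j(1-1/i)^2=j^{-2}.$$
Hence $\delta=4$, and (5) and (12) give
$$\frac{EV_n}{\log n}\to\frac{1+\kappa\delta}{\delta}=\frac14+\frac18=\frac38 .$$
This completes the proof of Theorem 2. $\blacksquare$

**Remark.** At $p=1/2$, the sequence $V_n/\log n$ is therefore not uniformly integrable, so its almost sure limit $1/8$ does not pass to expectations. The extra $1/4$ is exactly the contribution of the boundary term $e_n$. That term comes from the event $\{L_n=2\}$, whose probability tends to 0 while $E[D_n;L_n=2]$ tends to 1.
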